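\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm,array}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
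\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\allowdisplaybreaks

\begin{document}
\title[Classification of generalized Jordan triple systems]{Classification of irreducible linearly compact generalized Jordan triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Irreducible linearly compact generalized Jordan triple systems over the complex numbers are classified up to isomorphism, with no bound on their kind and no symmetry condition on the product. We prove that the infinite-dimensional ones form sixteen families of tensor fields, and we give their products explicitly. The same list classifies the infinite-dimensional irreducible linearly compact ternary Leibniz algebras.
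\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\mathfrak l=\bigoplus\mathfrak l_p$ be a $\ZZ$-graded Lie algebra with an involution $\sigma$ which reverses degrees. The product
$$(xyz)=[[x,\sigma y],z]$$
on $\mathfrak l_{-1}$ satisfies one identity whatever the length of the grading, and Kantor took it as a definition.

\begin{definition}\cite{Kan}
A \emph{generalized Jordan triple system} (GJTS) is a complex vector space $V$ with a trilinear product such that
\begin{equation}\label{eq:FI}
(uv(xyz))=((uvx)yz)-(x(vuy)z)+(xy(uvz))\;.
\end{equation}
\end{definition}
All our systems are linearly compact, which includes the finite-dimensional case. Maps are continuous, and ideals and submodules are closed.

\begin{definition}
A triple system $V$ with non-zero product is
\begin{itemize}
\item[(i)] \emph{irreducible} if $(VVI)\subset I$ only for $I=0,V$;
\item[(ii)] \emph{$K$-simple} if $(VVI)+(IVV)\subset I$ only for $I=0,V$.
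\end{itemize}
\end{definition}
Irreducibility is the notion of simplicity which Cantarini and Kac use for $3$-algebras \cite{CK6}.

Many ternary structures are GJTS subject to further identities. This is so for Jordan, Lie and Kantor triple systems and, in their trilinear form, for the $N=8$, $N=6$ and $N=5$ $3$-algebras of supersymmetric Chern--Simons theory \cite{CK6,KP}. They have been studied one class at a time. Cantarini, Ricciardo and Santi \cite{CRS}, refining \cite{Kan}, classified the $K$-simple linearly compact Kantor triple systems and showed that all have finite dimension. Their method applies to finite-dimensional systems of any finite kind, that is, to gradings of any finite length. The linearly compact $N=8$ and $N=6$ $3$-algebras were classified in \cite{CK8,CK6}. In each case the extra identities attach to $V$ a simple linearly compact Lie algebra or superalgebra, and the lists of Cartan and Kac can be consulted.

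With \eqref{eq:FI} alone the graded Lie algebra of $V$ has in general infinitely many components, and there is no list to consult. What is available is Faulkner's description of finite-dimensional systems with an invariant form \cite{Fau,dM,AO}. The aim of this paper is to classify the irreducible systems with no extra hypothesis. We write $\cO=\CC[[x_1,\dots,x_n]]$.

\begin{theorem}\label{thm:intro}
Let $V$ be an irreducible linearly compact GJTS, and $L$ the Lie algebra topologically spanned by the operators $z\mapsto(xyz)$.
\begin{itemize}
\item[(1)] If $\dim V<\infty$, then $L$ is reductive and $V$ is given by an involution, a highest weight and an element of a Cartan subalgebra of $L$, as in Theorem \ref{thm:finite}.
\item[(2)] If $\dim V=\infty$, then $L$ is one of
$$X\;,\qquad P_{2m}\;,\qquad X\ltimes\cO\;,\qquad W_{2m+1}\ltimes(\cO\otimes\fsl_2)\;,$$
where $X$ is a Cartan algebra $W_n$, $S_n$, $H_n$ or $K_n$ and $P_{2m}$ is the Poisson algebra. The system belongs to one of the sixteen families of Table \ref{tab}. All of them occur, and their isomorphisms are given in Theorem \ref{thm:main}.
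\end{itemize}
\end{theorem}
Six of the families depend on a highest weight, and one has a continuous modulus. Irreducibility cannot be weakened to $K$-simplicity: without a bound on the kind that problem is wild, already in finite dimension (Example \ref{ex:wild}). In particular, reducible $K$-simple systems, such as some of those in \cite{CRS}, are outside our list.

In \S\ref{sec:basic} we replace $V$ by a representation of $L$ with an equivariant bilinear map into $L$, and settle the finite-dimensional case. The list is presented in \S\ref{sec:list}. In \S\ref{sec:red} we show, by the methods of Guillemin and Blattner \cite{Gui,Bl}, that $V$ is a space of tensor fields. The product then comes from an invariant bilinear differential operator with values in $L$, and these operators are determined in \S\ref{sec:pure} and \S\ref{sec:gauge}. The proof ends in \S\ref{sec:inv}.

Invariant bilinear operators were classified by Grozman for $W_n$ and $S_n$ \cite{Gr1}, and in order one for $H_n$ \cite{Gr2}. Propositions \ref{prop:W} and \ref{prop:S} fall within the scope of \cite{Gr1}, but we give direct proofs. The symplectic operators of higher order and the contact operators which we need are not classified there, and we treat them by separate arguments.

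We close with a remark on the known examples. The infinite-dimensional $N=8$ $3$-algebras are the first members of our series W3, W5 and S3. The second members of the same series are given by the brackets of odd elements in Kac's exceptional Lie superalgebras $E(4,4)$, $E(3,6)$ and $E(5,10)$ \cite{Kac}. Thus these six isolated objects lie in three infinite series. The remaining infinite-dimensional $N=6$ $3$-algebras are twists of the $N=8$ ones or lie in W4, H2 and K3. Our proof makes no use of Lie superalgebras.

\section{Triple systems and their Lie algebras}\label{sec:basic}
\subsection{Basic definitions and results}
A \emph{ternary Leibniz algebra} is a triple system in which all the maps $z\mapsto(xyz)$ are derivations. If $\sigma$ is an automorphism of a Lie algebra $L$ and $V$ is an $L$-module, then $V^\sigma$ denotes $V$ with $a\in L$ acting as $\sigma(a)$.

\begin{definition}
A \emph{datum} $(L,V,\sigma,D)$ consists of a non-zero linearly compact Lie algebra $L$, a faithful irreducible linearly compact $L$-module $V$, an automorphism $\sigma$ of $L$, and an $L$-equivariant bilinear map $D:V\times V^\sigma\to L$ whose values span a dense subspace.
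\end{definition}

\begin{proposition}\label{prop:datum}
The formula $(xyz)=D(x,y)z$ identifies the isomorphism classes of irreducible GJTS with those of data satisfying
\begin{equation}\label{eq:sym}
\sigma D(x,y)=-D(y,x)\;.
\end{equation}
It also identifies irreducible ternary Leibniz algebras with data in which $\sigma=1$.
\end{proposition}
\begin{proof}
Equivariance under $D(u,v)$ and \eqref{eq:sym} give \eqref{eq:FI}. Conversely, let $V$ be an irreducible GJTS. The completed tensor product $V\widehat\otimes V$ acts on $V$ by $(x\otimes y)z=(xyz)$. Let $L$ be its quotient by the kernel of the action, and $D(x,y)$ the class of $x\otimes y$. If $t\mapsto t'$ is the flip, \eqref{eq:FI} reads
$$[t,D(x,y)]=D(tx,y)-D(x,t'y)\;,$$
so $L$ is a linearly compact Lie algebra. By the same formula $\{y\mid D(V,y)=0\}$ is a proper submodule, hence zero. Therefore $t'$ acts as zero whenever $t$ does, and $\sigma(t)=-t'$ is well defined on $L$. The formula shows that $\sigma$ is an automorphism and that $D$ is equivariant. The Leibniz case is the same, with $t$ in place of $-t'$.
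\end{proof}

\subsection{Finite dimensional systems}
If $\dim V<\infty$, then $L$ is reductive. Fix a Cartan subalgebra $\fh$ and simple roots, and let $\lambda$ be the highest weight of $V$. After composition with an inner automorphism, the anti-automorphism $-\sigma$ induces on $\fh$ a map $\theta$ which permutes the simple roots. The highest weight of $(V^\sigma)^*$ is $\theta\lambda$. So if $\sigma^2=1$ and $\theta\lambda=\lambda$, there is a non-degenerate form on $V$, unique up to a scalar, with
$$\la ax,y\ra+\la x,\sigma(a)y\ra=0\;,\qquad\la y,x\ra=\kappa\la x,y\ra\;,\qquad\kappa=\pm1\;.$$

The $L$-module $\End V$ is generated by the projection $p$ onto the highest weight line. By \cite{PRV}, an equivariant map $\Psi_h:\End V\to L$ with $\Psi_h(p)=h$ exists if and only if $h\in\fh$ and $\alpha(h)=0$ for all simple roots $\alpha$ orthogonal to $\lambda$.

\begin{theorem}\label{thm:finite}
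The finite-dimensional irreducible GJTS are the products
$$(xyz)=\Psi_h\bigl(\la\,\cdot\,,y\ra x\bigr)z\;.$$
Here $V$ is a faithful irreducible module over a reductive Lie algebra $L\ne0$, $\sigma^2=1$, $\theta\lambda=\lambda$, and $h$ is an element as above which satisfies $\theta h=\kappa h$ and lies in no proper ideal. The system determines $(L,V,\sigma,\CC\Psi_h)$ up to isomorphism, and conversely.
\end{theorem}
\begin{proof}
A non-zero $D$ embeds $(V^\sigma)^*$ in $V\otimes L^*$, so $\theta\lambda-\lambda$ is zero or a root. It is orthogonal to the sum of the positive roots, which $\theta$ fixes. Hence it is zero, and $D(x,y)=\Psi_h(\la\cdot,y\ra x)$ for some $h$. The image of $\Psi_h$ is the ideal generated by $h$.

Let $j$ be the adjunction of $\End V$ with respect to the form. It extends $-\sigma$, and \eqref{eq:sym} says that $\Psi_h=\kappa\,j\Psi_hj^{-1}$. The right-hand side is unchanged if we compose $j$ with an inner automorphism of $L$. We may thus assume $j|_{\fh}=\theta$ and $j(p)=p$, and the condition becomes $h=\kappa\theta h$. Finally, rescaling a product does not change its isomorphism class.
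\end{proof}

\begin{example}\label{ex:wild}
Let $A_1,A_2$ be linearly independent commuting nilpotent operators on $\CC^r$, and let $A_0=1$. Let $A_i$ act as $(A_i,-A_i^t)$ on $V=\CC^r\oplus(\CC^r)^*$, which carries its natural symmetric form. Then
$$(xyz)=\sum_{i=0}^2\la A_ix,y\ra A_iz$$
is a GJTS, since $D$ is skew-symmetric and equivariant. It is $K$-simple, because $D(x,y)$ is invertible when $\la A_0x,y\ra\neq0$. The product determines the pair $(A_1,A_2)$ up to similarity, duality and the action of $O_2(\CC)$. Classifying such pairs is a wild problem \cite{GP}.
\end{example}

\section{The infinite dimensional systems}\label{sec:list}
\subsection{Preliminaries on tensor fields}
From now on $X$ is one of $W_n$ $(n\ge1)$, $S_n$ $(n\geq3)$, $H_n$ $(n=2m\ge2)$, $K_n$ $(n=2m+1\ge3)$, and $X_0$ is the subalgebra of fields vanishing at the origin. A finite-dimensional irreducible $X_0$-module $U$ is a module over $\mathfrak{gl}_n$, $\fsl_n$, $\fsp_{2m}$ or $\mathfrak{csp}_{2m}$, respectively. The coinduced module $T(U)=\cO\otimes U$ is the module of tensor fields, on which $\gamma\in X$ acts by the Lie derivative $\cL_\gamma$.

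\subsubsection{Types $W$ and $S$}
Let $\eps_j$ be the weight of $dx_j$. We write $T(\lambda)$ for $T(U)$ if $U$ has highest weight $\lambda=(\lambda_1,\dots,\lambda_n)$, and set
$$j^*=n+1-j\;,\qquad\lambda^*=(\lambda_n,\dots,\lambda_1)\;,\qquad\Omega^p(s)=\Omega^p\otimes\vol^s\;.$$
We identify $\Omega^{n}(-1)$ with $\cO$, and $\Omega^{n-1}(-1)$ with $W_n$ through $\gamma\mapsto\iota_\gamma\vol$.

\subsubsection{Type $H$}
Let $\omega=d\theta$ be the symplectic form, with $\theta$ the $\fsp_{2m}$-invariant linear $1$-form. Define $\gamma_f$ by $\iota_{\gamma_f}\omega=df$. The Poisson algebra $P_n$ is $\cO$ with the bracket $\{f,g\}=\gamma_f(g)$, and $H_n=P_n/\CC$. For $c\in\CC$, the $P_n$-module $T_c(U)$ is $T(U)$ with the action
\begin{equation}\label{eq:Lf}
\cL_f=\cL_{\gamma_f}+c\,(f+\theta(\gamma_f))\;.
\end{equation}
If $U$ has highest weight $\lambda$, it has an invariant form $\la\cdot,\cdot\ra$ of symmetry $(-1)^{|\lambda|}$, where $|\lambda|=\sum\lambda_i$. The modules with $\lambda_1\le1$ are the spaces $U_p$ of primitive $p$-forms, $0\le p\le m$. We put $\cP^p=T_c(U_p)$.

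In this context $d$ denotes the covariant differential $d+c\,\theta\wedge$. Let $\Lambda$ be the contraction with the Poisson bivector, normalized by $\Lambda\omega=m$, and let $\delta=d\Lambda-\Lambda d$. Both $d$ and $\delta$ commute with $P_n$, and they are adjoint up to sign under the pairing of $T_c$ with $T_{-c}$. On $p$-forms
\begin{equation}\label{eq:osp}
d\delta+\delta d=c(p-m)\;,\quad\delta^2=-c\Lambda\;,\quad[\delta,f]=\iota_{\gamma_f}\;,\quad\cL_f=d\iota_{\gamma_f}+\iota_{\gamma_f}d+cf\;.
\end{equation}
Let $\partial_+:\cP^p\to\cP^{p+1}$ be the primitive part of $d$, so that $\partial_+\delta=d\delta$ on $\cP^p$. For $c\neq0$ let $V_p=\ker\delta|_{\cP^p}$. By \eqref{eq:osp}, $dV_p$ consists of primitive forms, $dV_m=0$, and $\cP^p=V_p\oplus dV_{p-1}\simeq V_p\oplus V_{p-1}$.

\subsubsection{Type $K$}
The contact form is $dt-\theta$. We write $T(U,w)$ if $U$ is an $\fsp_{2m}$-module on which the Euler field $2t\partial_t+\sum x_i\partial_i$ acts by $2w$. Contact Hamiltonians identify $K_n$ with $T(\CC,-1)$, and $\Omega^n=T(\CC,m+1)$. The subalgebra $P_{2m}\subset K_n$ acts by \eqref{eq:Lf} with $c$ replaced by $\tau=\partial_t$, and we define $\partial_+$ and $\delta$ by the same substitution. The operators
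\begin{equation}\label{eq:Rumin}
\begin{split}
\partial_+&:T(U_{p-1},\tfrac{p-1}2)\to T(U_p,\tfrac p2)\;,\\
\delta&:T(U_p,m+1-\tfrac p2)\to T(U_{p-1},m+1-\tfrac{p-1}2)
\end{split}
\end{equation}
are $K_n$-invariant, and the modules in \eqref{eq:Rumin} are the terms of the Rumin complex \cite{Rum}.

\subsubsection{Known results}
We shall use the following facts.
\begin{itemize}
\item[(F1)] \cite{Gui} An infinite-dimensional linearly compact Lie algebra with an open maximal subalgebra containing no non-zero ideal is one of the $X$, with subalgebra $X_0$, or is the extension of $S_n$ or $H_n$ by the Euler field.
\item[(F2)] \cite{Ru0} The automorphisms of $X$ are induced by formal changes of coordinates. They form the semidirect product of a pro-unipotent group and the linear group $G$, which is $GL_n$ in types $W,S$ and $CSp_{2m}$ in types $H,K$. We denote by $\nu$ the multiplier of $g\in CSp_{2m}$. In type $K$, $g$ multiplies $t$ by $\nu$.
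\item[(F3)] \cite[\S6]{BDK} The only non-split one-dimensional central extension of an algebra $X$ is $P_n\to H_n$.
\item[(F4)] \cite{Ru1,Ru2,BDK2} In types $W,S,K$ the module $T(U)$ is irreducible unless it is a term of the de Rham or Rumin complex. In type $S$ the only irreducible submodule of $\Omega^p$, $0<p<n$, is $d\Omega^{p-1}$. In all four types the only submodules of $\cO$ are $0$, $\CC$, $\cO$.
\item[(F5)] \cite{Ru2} The $H_n$-invariant operators $T(U)\to T(U')$ are spanned by the identity and by $\partial_+$, $\delta$, $d\delta$ on primitive forms.
\item[(F6)] \cite{Ru2,BDK3} Up to isomorphism, the non-trivial irreducible submodules of the $T_c(U)$ are: $T_c(U)$ with $\lambda_1\ge2$; $d\delta\cP^p$ with $c=0$, $1\le p\le m$; and $V_p$ with $c\ne0$, $0\le p\le m$.
\end{itemize}

A continuous invariant bilinear map between modules of tensor fields is a bidifferential operator with polynomial coefficients, because it commutes with translations and its value at the origin depends on finitely many derivatives. Its invariance is an identity between jets. We may therefore apply it to compactly supported smooth fields on $\mathbb R^n$ and integrate by parts. This is the meaning of the integrals below.

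\subsection{Main examples}
Each row of Table \ref{tab} gives a Lie algebra $L$, a module $V$, and a bilinear map $B:V\times V'\to L$. We have $V'=V$, with two exceptions. If $L=X\ltimes\cO$, then $f\in\cO$ acts by $f$ on $V$ and by $-f$ on $V'$. If $L=P_n$, then $V'$ is obtained from $V$ by changing $c$ to $-c$. In the last six rows the two components of $B$ lie in the two factors of $L$. In W1, W4 and W5 we allow $m=0$.

\begin{table}[ht]
\scriptsize
\renewcommand{\arraystretch}{1.55}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$L$&$V$&$B(u,v)$&condition on $g$\\
\hline\hline
W1&$W_{2m+1}$&$T(\lambda)$, $\lambda+\lambda^*=-\eps_{m+1}$&$\pi(u,v)$&$\det g=(-1)^{m+1}$\\
W2&$W_n$&$W_n$&$[u,v]$&none\\
W3&$W_{2m}$&$\Omega^{m-1}(-\half)$&$du\wedge v+(-1)^mu\wedge dv$&$\det g=(-1)^{m+1}$\\
\hline
S1&$S_n$&$T(\lambda)$, $\lambda+\lambda^*=-\eps_t-\eps_{t^*}$&$d\pi(u,v)$&$\lambda\in\ZZ^n$ or $\det g=(-1)^{n/2}$\\
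S2&$S_n$&$S_n$&$[u,v]$&none\\
S3&$S_{2m+1}$&$d\Omega^{m-1}(-\half)$&$u\wedge v$&$\det g=(-1)^{m+1}$\\
S4&$S_3$&$T(l-\half,-\half,-l-\half)$&$d\beta(u,v)$&$\det g=1$\\
\hline
H1&$H_n$ or $P_n$&any module in (F6)&$aB_0+bB_2$&$\nu=-1$, or $c=0$ and $B$ skew\\
\hline
K1&$K_n$&$T(U,-\half)$&$\la u,v\ra$&$\nu=-1$ or $|\lambda|$ odd\\
K2&$K_n$&$T(U_p,-1)$, $0\le p\le m$&see \eqref{eq:K2}&$\nu=-1$ or $p$ even\\
\hline\hline
W4&$W_{2m+1}\ltimes\cO$&$\Omega^m(-\half)$&$(u\wedge v,\ \Gamma_W)$&$\det g=(-1)^{m+1}$\\
W5&$W_{2m+1}\ltimes(\cO\otimes\fsl_2)$&$\Omega^m(-\half)\otimes\CC^2$&see \eqref{eq:W5}&none\\
S5&$S_n\ltimes\cO$&$W_n$&$([u,v]+v\dv u-u\dv v,\ \Gamma_S)$&none\\
S6&$S_{2m}\ltimes\cO$&$\Omega^{m-1}(-\half)$&$(d(u\wedge v),\ (-1)^mdu\wedge dv)$&$\det g=(-1)^m$\\
H2&$H_n\ltimes\cO$&$T(U)$&$(\gamma_{B_0},\ B_2+aB_0)$&$\nu=-1$, or $a=0$ and $|\lambda|$ odd\\
K3&$K_n\ltimes\cO$&$T(\CC,-\half)$&$(uv,\ \Gamma_K)$&$\nu=-1$\\
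\hline
\end{tabular}
\vskip0.2cm
\caption{The sixteen infinite-dimensional families.}\label{tab}
\end{table}

\begin{example}[W1, S1, S4]
The map $\pi$ is the $\cO$-bilinear extension of the $\mathfrak{gl}_n$-map from $U\otimes U$ to the fibre of $\Omega^{n-1}(-1)$ in W1, and of $\Omega^{n-2}(-1)$ in S1. By Pieri's rule it exists and is unique up to a scalar. In S1 we require $t<t^*$ and $\lambda_1-\lambda_n\ge2$; if $\lambda\notin\ZZ^n$, then $n$ is even.

In S4, $l\geq 1$ is an integer, so that $U$ has a symmetric $\fsl_3$-invariant form. The $1$-form $\beta(u,v)$ is defined, up to an exact form, by $\int\iota_\gamma\beta(u,v)=\int\la\cL_\gamma u,v\ra$ for all divergence-free $\gamma$.
\end{example}

\begin{example}[H1, H2]
The maps $B_0,B_2:T_c(U)\times T_{-c}(U)\to\cO$ are given by
$$B_0(u,v)=\la u,v\ra\;,\qquad\int fB_2(u,v)=\int\la\cL_fu,v\ra\;.$$
In H1 we have $L=P_n$ if $c\ne0$ and $L=P_n/\CC$ if $c=0$. We require $(a,b)\ne(0,0)$, and $b=0$ when $V$ is $d\delta\cP^p$ or $V_m$. In H2, $c=0$, while $U$ and $a\in\CC$ are arbitrary.
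\end{example}

\begin{example}[K2]
For $\mu\in T(\CC,m+2)$ put $h=\mu^{-1/(m+2)}\in K_n$ and $s=\frac p2-m-2$. We shall see that
\begin{equation}\label{eq:K2}
A_\mu=s^2h^{-m-3}\cL_h+(m+3)\,h^s\circ\partial_+\circ h^{m+2-p}\circ\delta\circ h^s
\end{equation}
is linear in $\mu$. The map $B$ is defined by $\int\mu B(u,v)=\int\la A_\mu u,v\ra$.
\end{example}

\begin{example}[W4, W5, S5, K3]
We set
\begin{align*}
\Gamma_W(u,v)&=-\half\bigl(du\wedge v-(-1)^mu\wedge dv\bigr)\;,\\
\Gamma_S(u,v)&=u(\dv v)+v(\dv u)+2\dv u\dv v\;,\\
\Gamma_K(u,v)&=\half(uv_t-u_tv)+\{u,v\}\;.
\end{align*}
The last bracket is formed with the horizontal derivatives $\nabla_i=\partial_i+\theta(\partial_i)\tau$. Thus $\Gamma_K$ is the Poisson bracket of densities, regarded as functions on the symplectization. In W5,
\begin{equation}\label{eq:W5}
B(u\otimes e,v\otimes e')=\bigl(\tr(T)\,u\wedge v,\ \Gamma_W(u,v)\otimes(2T-\tr T)\bigr)\;,\qquad T=\det(\,\cdot\,,e')\,e\;.
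\end{equation}
The operator $\Gamma_W$ and the operator of W3 are multiplied by $f^2$ when both arguments are multiplied by $f$. Hence they do not depend on the volume form and are $W_n$-invariant.
\end{example}

\subsection{The classification}
\begin{theorem}\label{thm:data}
In each row of Table \ref{tab}, $V$ is faithful and irreducible, and $B$ is equivariant with dense span. Conversely, in every datum with $\dim V=\infty$ the pair $(L,V)$ is isomorphic to one in the table, and $D(x,y)=B(x,\varphi y)$ for a map $B$ of that row and an isomorphism $\varphi:V^\sigma\to V'$.
\end{theorem}

Let $g\in G$ satisfy $g^2=1$. Its action on tensor fields gives a map $\varphi_g:V\to V'$, defined up to a scalar. In W5 we let $\varphi_g$ act on $\CC^2$ by $1$ if $\det g=(-1)^m$, and by $\operatorname{diag}(i,-i)$ otherwise.

\begin{theorem}\label{thm:main}
Up to isomorphism, the infinite-dimensional irreducible linearly compact GJTS are the spaces $V$ of Table \ref{tab} with the products
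$$(xyz)=B(x,\varphi_gy)\,z\;,$$
where $g\in G$, $g^2=1$, satisfies the condition in the last column. Two of them are isomorphic if and only if they have the same row, the same discrete parameters and conjugate elements $g$, and moreover
\begin{itemize}
\item[-] in H1, $(a',b',c')=(rsa,rb,sc)$ for some $r,s\in\CC^\times$;
\item[-] in H2, $a'=sa$ for some $s\in\CC^\times$.
\end{itemize}
\end{theorem}

The case $\sigma=1$ of Theorem \ref{thm:data} gives the following.
\begin{corollary}
The infinite-dimensional irreducible linearly compact ternary Leibniz algebras are the products $B(x,y)z$ in the rows W1--W3, W5, S1--S4, K1, K2, and H1 with $c=0$.
\end{corollary}

\section{Reduction to tensor fields}\label{sec:red}
Fix a datum with $\dim V=\infty$. We recall a standard consequence of transitivity, cf.\ \cite{Bl}: a finitely generated $\cO$-module with a compatible action of a transitive Lie algebra is free and is coinduced from its fibre. In particular its invariant $\cO$-submodules correspond to the submodules of the fibre.

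\begin{proposition}\label{prop:red}
We have $L=Y\ltimes(\cO\otimes\fg)$ and $V\subset\cU\otimes R$, where:
\begin{itemize}
\item[(1)] $(Y,\cU)$ is $(X,T(U))$, or $(P_n,T_c(U))$ with $c\ne0$;
\item[(2)] $\fg$ is a finite-dimensional reductive Lie algebra, possibly zero, and $R$ is a finite-dimensional faithful irreducible $\fg$-module.
\end{itemize}
The automorphism $\sigma$ preserves the kernel of $L\to X$. If $\fg\neq0$, then $V=\cU\otimes R$, and $V^\sigma$ has the same form $\cU'\otimes R'$.
\end{proposition}
\begin{proof}
If $J$ were a proper open ideal of $L$, the left kernel of $V\times V^\sigma\to L/J$ would be a proper open submodule of $V$. So $L$ has no non-zero finite-dimensional quotient. The annihilator in $L$ of a non-zero functional on $V$ is a proper open subalgebra. Let $L_0$ be a maximal subalgebra containing it, and $I$ the largest ideal of $L$ inside $L_0$. By (F1), $L/I=X$ and $L_0/I=X_0$.

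The left kernel of $V\times V^\sigma\to L/L_0$ is a proper open $L_0$-submodule. Hence $V$ has a finite-dimensional irreducible $L_0$-quotient $(E,\rho)$, and embeds in the coinduced module $\cE\simeq\cO\otimes E$. The ideal $I$ acts faithfully and $\cO$-linearly on $\cE$. In particular it is an inverse limit of finite-dimensional Lie algebras.

The algebra $\rho(L_0)$ is reductive with scalar centre, so its ideal $\rho(I)$ is $\fs$ or $\fs\oplus\CC$ with $\fs$ semisimple. By Levi's theorem we may lift $\fs$ to $I$. The invariant $\cO$-module $\cO[I,I]$ has fibre $\fs$, so it equals $\cO\otimes\fs$, and $I\subset\cO\oplus(\cO\otimes\fs)$. Let $L'$ be the centralizer of $\fs$ in $L$. By Whitehead's lemma $L=L'+I$. Decomposing $I$ under the simple ideals $\fs_i$ of $\fs$, we get
$$I=Z\oplus\bigoplus_i(A_i\otimes\fs_i)\;,$$
where $Z$ and the $A_i\ni1$ are $X$-submodules of $\cO$. If $A_i=\CC$, then $\fs_i$ is an ideal and hence a quotient of $L$. So $A_i=\cO$ by (F4), and $L=L'\ltimes(\cO\otimes\fs)$. Accordingly $E=U\otimes R$ and $\cE=\cU\otimes R$, where $R$ is an irreducible $\fs$-module and $\cU$ is a coinduced $L'$-module.

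Now $L'$ is an extension of $X$ by $Z$. If $Z=0$, we take $Y=L'$ and $\fg=\fs$. If $Z=\CC$, the extension cannot split, so $L'=P_n$ by (F3), and we make the same choice. If $Z=\cO$, the annihilator in $L'$ of a generator of $\det\cU$ is a complement $Y\simeq X$ to $Z$, and we take $\fg=\fs\oplus\CC$.

The image of $\sigma(I)$ in $X$ is an ideal which is an inverse limit of finite-dimensional algebras, so it is zero. Thus $\sigma(I)=I$, and $\sigma(L_0)=L_0$ by (F2).

Suppose $\fg\ne0$. Then $\cO\otimes\fg$ generates the associative algebra $\cO\otimes\End R$, so $V$ is an $\cO$-submodule and $V=\cE$. Hence $V^\sigma$ is coinduced from $E^\sigma$. If $\fm$ is the maximal ideal of $\cO$, then $\fm\otimes\fg$ is a pronilpotent ideal of $L_0$ contained in the closure of $[L_0,L_0]$. It therefore acts trivially on $E^\sigma$, and $E^\sigma=U'\otimes R'$.
\end{proof}
We call $\fg$ the \emph{gauge algebra} of the datum.

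\section{The systems without gauge algebra}\label{sec:pure}
Let $\fg=0$. Changes of coordinates act on tensor fields, so by (F2) we have $V^\sigma\simeq V$ when $L=X$. When $L=P_n$, the central element must act by $-c$ on $V^\sigma$, and $V^\sigma\simeq V'$. We thus have to find the non-zero invariant maps $B:V\times V'\to L$.

In types $W$ and $K$ the Euler field has negative eigenvalues on $X$, but none on the de Rham or Rumin complex. So $V=T(U)$ in these types, by (F4).

\subsection{Symbols}\label{sec:symb}
Let $X\ne K_n$. The homogeneous components of an invariant operator are invariant, so we consider homogeneous operators. We encode $B:T(U)\times T(U)\to X$ by a family of operators $A_\mu:\cO\otimes U\to\cO\otimes U^*$.

For $W_n$ we set $\int(A_\mu u,v)=\int\mu(B(u,v))$ with $\mu\in\Omega^1(1)$. For $S_n$ and $H_n$ the values of $B$ are closed forms. Exactness of the Koszul complex, applied to the symbol, gives $B=d\widetilde B$ for a bidifferential operator $\widetilde B$. For $S_n$ we set $\int(A_\mu u,v)=\int\mu\wedge\widetilde B(u,v)$, with $\mu$ a closed $2$-form. For $H_n$ the $\cO$-valued operator $\widetilde B$ is unique, hence invariant, and we return to it in \S\ref{sec:H}. We shall also meet families in which $\mu$ is a closed $1$-form or an $n$-form. In all cases invariance means
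\begin{equation}\label{eq:inv}
A_{\cL_\gamma\mu}+A_\mu\cL_\gamma+\cL_\gamma^tA_\mu=0\;.
\end{equation}

For constant $\mu$, the operator $A_\mu$ has constant coefficients. Its \emph{symbol} $Q(\mu,\xi)$ is a bilinear form on $U$, homogeneous of some degree $k$ in the covector $\xi$. The symbol determines $A$, since the constant $\mu$ generate their module. Applied to symbols, $\partial_j$ means $\partial/\partial\xi_j$. For $E=x_t\partial_j$ with $t\ne j$, equation \eqref{eq:inv} gives
\begin{equation}\label{eq:lin}
Q(E\mu,\xi)(u,v)+Q(\mu,\xi)(Eu,v)+Q(\mu,\xi)(u,Ev)+\xi_j\partial_tQ(\mu,\xi)(u,v)=0\;.
\end{equation}

\begin{lemma}\label{lem:Phi}
For a quadratic field $\gamma\in X$ let $\gamma_j=\partial\gamma/\partial x_j$, a linear field. For constant $\mu$ put
$$\Phi(\gamma,\mu)(u,v)=\sum_j\bigl(\partial_jQ(\mu,\xi)(\gamma_ju,v)-\partial_jQ(\mu,\xi)(u,\gamma_jv)\bigr)\;.$$
Then $\Phi(\gamma,\mu)=\kappa(\cL_\gamma\mu)$ for a linear map $\kappa$ independent of $\gamma$ and $\mu$.
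\end{lemma}
\begin{proof}
We use Weyl symbols, whose product is
$$FF'+\half(\partial_\xi F\cdot\partial_xF'-\partial_xF\cdot\partial_\xi F')+\cdots\;.$$
The symbols of $\cL_\gamma$ and $\cL_\gamma^t$ are
$$\xi(\gamma)+\sum x_j\gamma_j-\half\dv\gamma\;,\qquad-\xi(\gamma)+\sum x_j\gamma_j^t-\half\dv\gamma\;.$$
At $x=0$ the contributions of $\xi(\gamma)$ and $\dv\gamma$ to the symbol of $A_\mu\cL_\gamma+\cL^t_\gamma A_\mu$ cancel, and $\half\Phi$ remains. Now use \eqref{eq:inv}.
\end{proof}

Let $X$ be $W_n$ or $S_n$, with $n\ge2$. Let $u_+,u_-\in U$ be highest and lowest weight vectors, of weights $\lambda$ and $\lambda^*$. The vector $u_+\otimes u_-$ generates $U\otimes U$, so $Q$ is determined by
$$q(\mu)=Q(\mu,\xi)(u_+,u_-)\;.$$
For a set of indices $I$ let $\mu_I=dx_I\otimes\vol$ and $\eps_I=\sum_{i\in I}\eps_i$. Invariance under diagonal matrices gives
$$q(\mu_I)=c_I\,\xi^{a-\eps_I}\;,\qquad a=-(\lambda+\lambda^*)\;.$$
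For $S_n$ this fixes the choice of $\lambda$ modulo $(1,\dots,1)$. Let $\Sigma$ be the support of $a$, and put $r=\lambda-\lambda^*$ and $r_{ij}=r_i-r_j$. Then $\lambda=\half(r-a)$, $a_{j^*}=a_j$, $r_{j^*}=-r_j$, and dominance of $\lambda$ gives
\begin{equation}\label{eq:dom}
r_{ij}-|a_i-a_j|\in2\ZZ_{\ge0}\qquad(i<j)\;.
\end{equation}

Consider the fields $\gamma_{tt}=\half x_t^2\partial_t$ and $\gamma_{tj}=x_tx_j\partial_j$, which all have divergence $x_t$. The element $E=x_t\partial_j$ kills $u_+$ if $t<j$, and $u_-$ if $t>j$. So by \eqref{eq:lin} the values of $\Phi$ at $(u_+,u_-)$ are
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi(\gamma_{tt},\mu)&=r_t\,\partial_tq(\mu)\;,\\
\Phi(\gamma_{tj},\mu)&=r_j\,\partial_tq(\mu)+\sgn(j-t)\,\partial_j\bigl(\xi_j\partial_tq(\mu)+q(E\mu)\bigr)\;.
\end{split}
\end{equation}

\begin{lemma}\label{lem:key}
Let $q(\mu_I)=c_I\xi^b\ne0$. Suppose that $t\ne j$ are both in $I$ or both outside $I$, and that $b_t>0$. Then
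$$b_t=1\;,\qquad r_{tj}=\sgn(j-t)(b_j+1)\;.$$
In particular $\Sigma\setminus I$ has at most two elements.
\end{lemma}
\begin{proof}
The divergence-free fields $E$, $\gamma_{tj}-\gamma_{tt}$ and $x_t^2\partial_j$ all kill $\mu_I$. By Lemma \ref{lem:Phi} and \eqref{eq:Phi}, the second gives the formula for $r_{tj}$. The third gives $\partial_tQ(Eu_+,u_-)=\partial_tQ(u_+,Eu_-)$. One side vanishes, so both do, and \eqref{eq:lin} yields $\partial_t^2q(\mu_I)=0$. Finally, three elements $i<j<l$ of $\Sigma\setminus I$ would have $r_{ij}=r_{jl}=r_{il}=2$.
\end{proof}

\subsection{The case $X=W_n$}
\begin{proposition}\label{prop:W}
Up to scalars, the invariant operators $T(U)\times T(U)\to W_n$ are W1, with $k=0$, and W2, W3, with $k=1$.
\end{proposition}
\begin{proof}
The case $n=1$ is treated in \S\ref{sec:K}, so let $n\ge2$. Here $I=\{i\}$ and $\sum a_j=k+1$. If $k=0$, the symmetry of $a$ gives W1. Let $k\ge1$. For $j\ne i$ and $t\ne i$ we have
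$$\cL_{\gamma_{ii}}\mu_i=2\cL_{\gamma_{ij}}\mu_i\;,\qquad\cL_{\gamma_{ti}}\mu_i=2\cL_{\gamma_{tt}}\mu_i+\cL_{\gamma_{ii}}\mu_t\;.$$
Lemma \ref{lem:Phi} and \eqref{eq:Phi} turn these into
\begin{gather}
r_i=2r_j+2\sgn(j-i)(a_j+1)\qquad\text{if }c_i\ne0,\ a_i\ge2\;,\label{eq:Wb}\\
r_ia_tc_i+\sgn(i-t)\,a_i(a_tc_i+c_t)=2r_ta_tc_i+r_ia_ic_t\qquad\text{if }i,t\in\Sigma\;.\label{eq:Wc}
\end{gather}
By Lemma \ref{lem:key}, $|\Sigma|\le3$.

If $\Sigma=\{i\}$, then $r_i=0$ and $a_i\ge2$. Equation \eqref{eq:Wb} gives $|r_j|=1$ for $j\neq i$, against \eqref{eq:dom}.

If $\Sigma=\{t<i<t^*\}$, then $r_i=0$ and \eqref{eq:Wc} reads $a_i(a_tc_i+c_t)=2r_ta_tc_i$. This and the analogous equation for $t^*$ show that $c_i\ne0$. Lemma \ref{lem:key} then gives $a_t=r_t=1$. It also gives $c_t=0$, as otherwise $r_{it^*}=2$. Thus $a_i=2$, and \eqref{eq:Wb} fails for $j=t$.

So $\Sigma=\{i<t\}$ with $t=i^*$. Put $\alpha=a_i$ and $\varrho=r_i$. Equation \eqref{eq:Wc}, in both orders, becomes
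$$(3\varrho-\alpha)c_i=(\varrho+1)c_t\;,\qquad(3\varrho-\alpha)c_t=(\varrho+1)c_i\;.$$
Hence $3\varrho-\alpha=\pm(\varrho+1)$ and $c_t=\pm c_i$, so that $Q$ is unique up to a scalar. If $\alpha\ge2$, then \eqref{eq:Wb} gives $3\varrho=2\alpha+2$, which is incompatible with this. So $\alpha=1$ and $\varrho\in\{0,1\}$. For $j\notin\Sigma$, Lemma \ref{lem:key} gives
\begin{equation}\label{eq:two}
r_j=\varrho-\sgn(j-i)=-\varrho-\sgn(j-i^*)\;.
\end{equation}
Either $\varrho=1$ and all such $j$ lie between $i$ and $i^*$, or $\varrho=0$ and none does. Correspondingly $T(\lambda)$ is $W_n$, or $\Omega^{m-1}(-\half)$ with $n=2m$.
\end{proof}

\subsection{The case $X=S_n$}
\begin{proposition}\label{prop:S}
For an infinite-dimensional irreducible submodule $V\subset T(U)$, the invariant maps $V\times V\to S_n$ are, up to scalars, S1--S4. For arbitrary $U$, an operator on $T(U)$ with $k=0$ is a multiple of $d\pi$, where $\lambda+\lambda^*=-\eps_t-\eps_{t^*}$ and $t<t^*$.
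\end{proposition}
\begin{proof}
We first work on $T(U)$. Now $|I|=2$ and $\sum a_j=k+2$, and the case $k=0$ follows from the symmetry of $a$. Let $k\ge1$. By Lemma \ref{lem:key}, $2\le|\Sigma|\le4$.

Take any three elements of $\Sigma$ and call them $1<2<3$. Let $\mu_1=dx_2\wedge dx_3$, define $\mu_2,\mu_3$ cyclically, and let $C_t$ be $a_t$ times the coefficient of $q(\mu_t)$. The field $\gamma_{tj}-\gamma_{tt}$ sends $\mu_t$ to $x_t\mu_t-x_j\mu_j$. By Lemma \ref{lem:Phi} and \eqref{eq:Phi}, the numbers
$$F_{tj}=-r_{tj}C_t+\sgn(j-t)(a_jC_t-C_j)$$
satisfy $F_{tj}=-F_{jt}$ and $F_{tj}+F_{jl}=F_{tl}$. Explicitly,
\begin{gather}
(a_j+1-r_{tj})C_t=(a_t+1-r_{tj})C_j\qquad(t<j)\;,\label{eq:R1}\\
\begin{split}
(a_2-a_3+r_{23})C_1&=(r_{23}+1-a_3)C_2\;,\\
(a_2-a_1+r_{12})C_3&=(r_{12}+1-a_1)C_2\;.
\end{split}\label{eq:R2}
\end{gather}

\emph{Case 1: all $a_t\le1$.} Then $C_1=C_2$ unless $(r_{12},r_{23})=(2,0)$, and $C_2=C_3$ unless $(r_{12},r_{23})=(0,2)$.

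Let $|\Sigma|=3$. Then $r_{12}=r_{23}$, so $C_1=C_2=C_3$ and $Q$ is unique up to a scalar. If $n=3$, then $\lambda$ is as in S4, with $l\ge0$. If $n>3$, Lemma \ref{lem:key} gives
\begin{equation}\label{eq:out}
r_j=r_t-\sgn(j-t)\qquad(t\in\Sigma,\ j\notin\Sigma)\;.
\end{equation}
This forces $r=0$ on $\Sigma$ and $r_j=\pm1$ elsewhere. So $n=2m+1$ and $T(U)\simeq\Omega^{m-1}$.

Let $|\Sigma|=4$, with elements called $1<2<3<4$. If $c_I\ne0$, the complementary pair $t<j$ has $r_{tj}=2$. Suppose $r_{14}>2$. Then $c_{23}=0$, and the triples $124$ and $134$ show that the other five coefficients agree up to sign. This gives $r_{12}=r_{23}=r_{13}=2$, which is absurd. So $r_{14}=2$, and $r=(1,1,-1,-1)$ on $\Sigma$ by \eqref{eq:dom}. Then $c_{12}=c_{34}=0$, and the other four coefficients determine one another. Now \eqref{eq:out} holds again, and gives $T(U)\simeq\Omega^{n-2}$.

\emph{Case 2: some $a_t\ge2$.} We may assume $t\le t^*$.

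Let $|\Sigma|=2$. Lemma \ref{lem:key} gives $a_t=2$ and $r_t=1$. By \eqref{eq:dom}, every $j\notin\Sigma$ has $|r_j|\ge3$, and we may take $j<t$. The field $\gamma_{tj}-\gamma_{tj^*}$ kills $\mu_\Sigma$, so $r_j-1=r_{j^*}+1$. This gives $r_j=1$, a contradiction.

Let $|\Sigma|>2$ and $n\ge4$. By Lemma \ref{lem:key}, $t$ belongs to every $I$ with $c_I\ne0$, and $a_t=2$. If $t<t^*$, then $I=\{t,t^*\}$ and $r_t=1$. For a third $j\in\Sigma$, equation \eqref{eq:R1} gives $|r_j-1|=|r_j+1|=3$, which is impossible. So $t=t^*$, $a=(1,2,1)$ on $\Sigma$, and $C_2=0$. Lemma \ref{lem:key} gives $r_{12}=r_{23}=1$, and then \eqref{eq:R1} gives $Q=0$.

Finally let $n=|\Sigma|=3$, $a=(\alpha,\beta,\alpha)$ and $r=(\varrho,0,-\varrho)$. If $C_1=C_3=0$, then \eqref{eq:R1} and \eqref{eq:R2} give $\varrho=\alpha+1=\alpha-1$. So $C_1$ or $C_3$ is non-zero. By Lemma \ref{lem:key} we have $\alpha,\beta\le2$, with $\varrho=\alpha$ if $\beta=2$ and $\varrho=\beta$ if $\alpha=2$. There are three possibilities.
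\begin{itemize}
\item[-] If $\alpha=\beta=2$, then $\varrho=2$ and \eqref{eq:R1} gives $C_2\ne0$. But then Lemma \ref{lem:key} gives $\varrho=1$.
\item[-] If $(\alpha,\beta)=(2,1)$, then $T(U)\simeq\Omega^2$.
\item[-] If $(\alpha,\beta)=(1,2)$, then $T(U)\simeq\Omega^1$ and $C_2=2C_1=2C_3$.
\end{itemize}

We can now conclude. If $\lambda_1-\lambda_n\ge2$, then $V=T(U)$ and we have found S1 and S4. Otherwise $V=d\Omega^p$ with $0\le p\le n-2$, by (F4). The operator $B(d\cdot,d\cdot)$ on $\Omega^p$ vanishes when one argument is constant, so it has no component with $k=0$. By the above it is unique up to a scalar, and either $p=n-2$, or $n=2m+1$ and $p=m-1$. These are S2 and S3.
\end{proof}

\subsection{The case $X=H_n$}\label{sec:H}
For an invariant $B:T_c(U)\times T_{-c}(U)\to\cO$ we write $\int fB(u,v)=\int\la A_fu,v\ra$.

\begin{lemma}\label{lem:H}
The family $A_f$ is a linear combination of the families
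$$f\Psi\;,\qquad\cL_f\Psi\;,\qquad\Theta(df\otimes\Psi(\cdot))\;,$$
where $\Psi$ is one of the operators listed in (F5) and $\Theta$ is a map of $\fsp_{2m}$-modules.
\end{lemma}
\begin{proof}
The part of highest order of the value of $B$ at the origin defines an invariant operator for $c=0$, and the listed families exist for all $c$. By induction on the order we may assume that $c=0$ and that $B$ is homogeneous. The operator $A_1$ is invariant. After subtracting $fA_1$, the family depends only on $\mu=df$. Let $Q(e,\xi)$ be its symbol, where $e$ lies in the space $U_1$ of covectors. Its degree $k$ is odd, by invariance under $-1\in Sp_{2m}$.

We regard $Q$ as a form $\widehat Q(\xi)(u,e\otimes v)$ on $U\times(U_1\otimes U)$, and denote by $Q^+$ its restriction to the Cartan component of $U_1\otimes U$.

\emph{Step 1: if $Q^+=0$, then $A$ is a sum of families of the third kind.} For a linear function $\ell$ let $N$ be the action of $\ell\gamma_\ell$, and let $\gamma=\half\ell^2\gamma_\ell$. Both $Ne$ and $\cL_\gamma e$ are $e(\gamma_\ell)$ times an element independent of $e$. By Lemma \ref{lem:Phi},
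\begin{equation}\label{eq:dec}
\partial_\ell\widehat Q(Nu,e\otimes v)-\partial_\ell\widehat Q(u,N(e\otimes v))=e(\gamma_\ell)\,S(u,v)
\end{equation}
for some form $S$, where $\partial_\ell$ is the derivative in $\xi$ along $\ell$. For fixed $u$ the right-hand side is a decomposable functional on $U_1\otimes U$, and it vanishes on the Cartan component. Such a functional is zero: on the orbit of the highest weight vector it is a product of two regular functions on the connected group $Sp_{2m}$.

So the left-hand side of \eqref{eq:dec} vanishes. By the computation in Lemma \ref{lem:Phi}, the operator with symbol $\widehat Q$ commutes with all such $\gamma$. These fields and the affine ones generate $H_n$. The operator is therefore invariant, and (F5) applies.

\emph{Step 2: if $Q^+\ne0$ and $k\ge3$, then $k=3$ and $\lambda_1=1$.} Let $e_\pm\in U_1$ be highest and lowest weight vectors, and $u_+\in U$ a highest weight vector. The vector $e_-^k\otimes(e_+\otimes u_+)$ generates the tensor product of $S^kU_1$ with the Cartan component. So $Q^+$ is determined by the functional
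\begin{equation}\label{eq:fun}
Q(e_+,e_-)(\,\cdot\,,u_+)\;.
\end{equation}
Consider the $\fsl_2$ acting on the span of $e_+=(1,0)$ and $e_-=(0,1)$. The vector $u_+$ generates a copy of $S^b\CC^2$ with $b=\lambda_1$. Choose a submodule $S^a\CC^2\subset U$ on which \eqref{eq:fun} is non-zero, and put
$$F(x,y,z)=Q(e_+,(x,1))\bigl((y,1)^a,(z,1)^b\bigr)\ne0\;.$$
This polynomial has degrees at most $k,a,b$ in $x,y,z$. By $\fsl_2$-invariance it depends only on differences, and it is homogeneous of degree $r$, where $2r+1=k+a+b$. Lemma \ref{lem:Phi}, for the field $\gamma$ of Step 1 with $\ell=e_+$, gives $(\partial_y-\partial_z)\partial_xF=0$. Hence
$$F=\alpha(y-z)^r+\beta(y+z-2x)^r\;.$$
If $\beta=0$, then $a,b\ge r$ and $k\le1$. So $\beta\ne0$, $k\ge r$ and $a,b\ge r-1$, whence $r\le3$. If $r$ is $1$ or $3$, then $k\geq3$ forces $a=b=r-1$. This is impossible, since the coefficients $\beta\pm\alpha$ of $y^r$ and $z^r$ cannot both vanish. Thus $r=2$, $k=3$ and $a=b=1$.

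\emph{Step 3.} The functional \eqref{eq:fun} is supported on the weight $-\lambda+(k-1)\eps_1$. For $k=1$, and for $k=3$ with $\lambda_1=1$, this weight is extremal. So $Q^+$ is unique up to a scalar. The families $\cL_f$ and $\cL_fd\delta$, respectively, have $Q^+\ne0$. We subtract a multiple of them and apply Step 1.
\end{proof}

\begin{proposition}\label{prop:H}
For $V$ as in (F6), the invariant maps $V\times V'\to L$ have basis $B_0$ if $V$ is $d\delta\cP^p$ or $V_m$, and basis $B_0,B_2$ otherwise.
\end{proposition}
\begin{proof}
If $\lambda_1\ge2$, then $\Psi=1$, and $\Theta=0$ by parity. Only $f$ and $\cL_f$ remain.

If $V=d\delta\cP^p$, the operator $B(d\delta\cdot,d\delta\cdot)$ kills polynomials of degree at most one in either argument. So its lift to $\cO$ has only terms of total order at least four. The only such family in Lemma \ref{lem:H} is $\cL_fd\delta$. Thus the space has dimension at most one, and $B_0$ is a non-zero element.

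If $V=V_p$, extend $B$ to $\cP^p$ by the invariant projections. For $u\in V_p$ the families of Lemma \ref{lem:H} reduce to $fu$, $\cL_fu$ and $\iota_{\gamma_f}du$. For $v\in V'$ we have $\delta v=0$, so \eqref{eq:osp} gives
$$\int\la\iota_{\gamma_f}du,v\ra=\int f\,(B_2-cB_0)(u,v)\;.$$
Hence $B_0$ and $B_2$ span, and $B_2=cB_0$ if $p=m$.

The left-hand side also equals $\pm\int\la du,d(fv)-f\,dv\ra$, and $\delta du=c(p-m)u$. So $B_2\equiv\pm\la du,dv\ra$ modulo $B_0$. If $p<m$, take $u$ and $v$ to be the images under $\delta$ of primitive $(p+1)$-forms vanishing to second order at the origin. Then $u(0)=v(0)=0$, while $du(0)$ and $dv(0)$ are arbitrary in $U_{p+1}$. Thus $B_0$ and $B_2$ are independent.
\end{proof}

\subsection{The case $X=K_n$}\label{sec:K}
Here we allow $m=0$, reading $K_1=W_1$. Let
$$A_\mu:T(U,w)\to T(U,m+1-w)$$
be a non-zero family of differential operators which is linear and equivariant in $\mu\in T(\CC,M)$, with $M>0$. A map $B$ with values in $K_n$ corresponds to $M=m+2$, and one with values in $\cO$ to $M=m+1$.

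The operator $A_1$ commutes with $P_{2m}$, so it is a polynomial in the $\nabla_i$ and $\tau$ with coefficients in $\End U$. If $\deg\nabla_i=1$ and $\deg\tau=2$, it is homogeneous of degree $2k$, where
$$k=m+1-2w-M\;.$$
Invariance under $-1\in Sp_{2m}$ shows that $k$ is an integer. Modulo $\tau$ the operator is $H_{2m}$-invariant. Using (F5) and dividing repeatedly by $\tau$, we find
$$A_1=a\tau^k+b\tau^{k-1}\partial_+\delta\;,$$
where $b=0$ unless $k\ge1$ and $U=U_p$ with $p\ge1$.

Since $\cL_h1=Mh_t$, the formal contact transformations fixing the origin act transitively on the densities $\mu$ with $\mu(0)\ne0$. Put $h=\mu^{-1/M}$ and
$$s=w-m-1+\tfrac p2\;,\qquad s'=s+m+2-p\;.$$
For $k\ge1$ we then have
\begin{equation}\label{eq:nat}
A_\mu=\cL_h^{k-1}\bigl(a\,h^{2w-m-1}\cL_h+b\,h^s\circ\partial_+\circ h^{m+2-p}\circ\delta\circ h^s\bigr)\;.
\end{equation}
Indeed the right-hand side is equivariant in $h$ by \eqref{eq:Rumin}, and both sides agree for $h=1$. It remains to decide when \eqref{eq:nat} is \emph{linear} in $\mu$.

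Take $\mu=1-My\ell$, with $y\in\CC$ and $\ell$ a linear function of the $x_i$. At the origin, the first two derivatives of $h$ with respect to $\ell$ are $y$ and $(M+1)y^2$. Let $\nabla_\ell$ be the horizontal derivative along $\gamma_\ell$, and let $N$ be the action of $\ell\gamma_\ell$ on $U$. On primitive forms $N=\epsilon_\ell\iota_\ell$, where $\epsilon_\ell=[\partial_+,\ell]$ and $\iota_\ell=[\delta,\ell]$. As $\cL_h$ commutes with functions of $\ell$, the value of \eqref{eq:nat} at the origin is
\begin{equation}\label{eq:test}
\bigl(\tau+y\nabla_\ell+(M+1)y^2N\bigr)^{k-1}\bigl(a\tau+b\partial_+\delta+yZ+zy^2N\bigr)\;,
\end{equation}
where
$$Z=a\nabla_\ell+b(s\partial_+\iota_\ell+s'\epsilon_\ell\delta)\;,\qquad z=a(M+1)+bs(M+s')\;.$$
Linearity requires \eqref{eq:test} to have degree at most one in $y$.

\begin{lemma}\label{lem:K}
For $k=1$, the operator \eqref{eq:nat} is linear in $\mu$ if and only if $U$ is trivial or $z=0$.
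\end{lemma}
\begin{proof}
The operator has weighted order two and is homogeneous of degree one in $\mu$. So its only possible non-linear term is $\mu^{-1}$ times a quadratic expression in the $\nabla_i\mu$. By \eqref{eq:test}, this expression vanishes if and only if $zN=0$ for all $\ell$.
\end{proof}

\begin{proposition}\label{prop:K}
For $m\geq1$, the invariant operators $T(U,w)\times T(U,w)\to K_n$ are, up to scalars, K1, with $k=0$, and K2, with $k=1$. For $m=0$ they are W1 and W2.
\end{proposition}
\begin{proof}
Now $M=m+2$ and $w=-\frac{k+1}2$. The case $k=0$ is K1. If $k=1$, then $M+s'=-s$, so $z=a(m+3)-bs^2$. Lemma \ref{lem:K} gives exactly K2, and it proves that \eqref{eq:K2} is linear.

Let $k\ge2$ and $m\ge1$. In \eqref{eq:test} put $\tau=0$ and replace the $\nabla_i$ by commuting variables $\xi_i$, so that $\nabla_\ell$ becomes $\chi=\xi(\gamma_\ell)$. For $\chi\ne0$ the first factor is $y^{k-1}$ times an invertible matrix. If $k\ge3$, the second factor must vanish, whence $b=a=0$. If $k=2$ and $b=0$, the coefficient of $y^2$ is $a\chi^2\neq0$.

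So let $k=2$, $b=1$ and $U=U_p$. Apply \eqref{eq:test} to $u=\xi\wedge u_0$, where $u_0\neq0$ is a primitive $(p-1)$-form killed by $\iota_\ell$ and $\iota_\xi$. Then
$$\delta u=0\;,\qquad Zu=(a+s)\chi u\;,\qquad Nu=\chi\,\ell\wedge u_0\ne0\;.$$
The coefficient of $y^2$ gives $a=-s$, and then that of $y^3$ gives $0=z=s(s'-1)$. But $s$ and $s'-1=w-\frac p2$ are both negative.

Finally let $m=0$ and $k\geq2$. Then \eqref{eq:nat} is a multiple of $h^{w-1}\circ(h\partial_t)^k\circ h^w$. For $\mu=t$ it sends $t^j$ to
$$\prod_{i=0}^{k-1}\Bigl(j+\frac{k+1}4-\frac{3i}2\Bigr)\,t^{j+1-k}\;.$$
An operator linear in $\mu$ cannot produce poles. For $j=0$ this requires $\frac{k+1}4\in\frac32\ZZ$, so $k\geq5$. For $j=1$ it then requires $1+\frac{k+1}4\in\frac32\ZZ$, a contradiction.
\end{proof}

\section{The systems with a gauge algebra}\label{sec:gauge}
Let $\fg\ne0$, and write $D=D_Y+D_\fg$ according to Proposition \ref{prop:red}. We call a bilinear map $B$ \emph{balanced} if $B(fu,v)=B(u,fv)$ for all $f\in\cO$.

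\subsection{The gauge algebra}
\begin{proposition}\label{prop:gauge}
We have $R'=R^*$ and $D_Y(u\otimes e,v\otimes e')=e'(e)B(u,v)$, with $B$ invariant and balanced. Moreover one of the following holds.
\begin{itemize}
\item[(1)] $\fg=\CC$, $Y=X$, and $D_\fg=\Gamma$ is an invariant operator with values in $\cO$ such that
\begin{equation}\label{eq:an}
\Gamma(fu,v)-\Gamma(u,fv)=-B(u,v)(f)\;.
\end{equation}
\item[(2)] $\fg=\fsl_2$, $R=\CC^2$, $Y=W_n$, and $D_\fg=\Gamma\otimes(2T-\tr T)$ with $T=e\otimes e'$. Here $\Gamma$ is invariant and satisfies \eqref{eq:an} and
\begin{equation}\label{eq:an2}
\Gamma(fu,v)+\Gamma(u,fv)=2f\Gamma(u,v)\;.
\end{equation}
\end{itemize}
Conversely, these conditions imply that $D$ is equivariant.
\end{proposition}
\begin{proof}
The map $D_Y$ is invariant under $\cO\otimes\fg$, and both its kernels are zero by irreducibility. Adjunction with respect to $D_Y$ is therefore an anti-isomorphism $\cO\otimes\End R\to\cO\otimes\End R'$ which is $-1$ on $\cO\otimes\fg$. It maps centre to centre, and it follows that it is the identity on $\cO$. This proves the first claim.

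The remaining condition for equivariance under $\psi\in\cO\otimes\fg$ is
\begin{equation}\label{eq:gauge}
D_\fg(\psi x,y)+D_\fg(x,\psi y)-[\psi,D_\fg(x,y)]=-D_Y(x,y)(\psi)\;.
\end{equation}
Let $\fh$ be a Cartan subalgebra of $\fg$, and let $e,e'$ be vectors of weights $\chi,-\chi$ with $e'(e)=1$. Then $\Gamma_\chi(u,v)=D_\fg(u\otimes e,v\otimes e')$ lies in $\cO\otimes\fh$. For $\psi=f\otimes h$ with $h\in\fh$, equation \eqref{eq:gauge} becomes
$$\chi(h)\bigl(\Gamma_\chi(fu,v)-\Gamma_\chi(u,fv)\bigr)=-B(u,v)(f)\otimes h\;.$$
So $\chi$ is injective, $\dim\fh=1$, and $\fg$ is $\CC$ or $\fsl_2$. The first case is (1).

In the second case $R\otimes R^*$ contains $\fsl_2$ once. Hence $\Gamma_\chi=\chi(h)\Gamma\otimes h$ for the coroot $h$, with $\Gamma$ independent of $\chi$. It follows that $\chi(h)^2$ is the same for all weights, so $R=\CC^2$. Substitute $D_\fg=\Gamma\otimes(2T-\tr T)$ and $\psi=f\otimes\zeta$ in \eqref{eq:gauge}. The coefficients of $\tr(T)\zeta$ and of $[\zeta,T]$ give \eqref{eq:an} and \eqref{eq:an2}. Together they say
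$$\Gamma(fu,v)=f\Gamma(u,v)-\half B(u,v)(f)\;.$$
Expanding $\Gamma(ff'u,v)$ in two ways, we get $B(f'u,v)=f'B(u,v)$ as vector fields. So $X$ is an $\cO$-module, that is, $X=W_n$.
\end{proof}

Let $\vartheta$ be the automorphism of $X\ltimes\cO$ which is $1$ on $X$ and $-1$ on $\cO$.

\begin{lemma}\label{lem:aut}
In case (1), for a suitable choice of the complement $X\subset L$, $\sigma$ is the product of a change of coordinates, of $\vartheta$, and of $\exp\ad f$ for some $f\in\cO$. In case (2), $\sigma$ is the product of a change of coordinates and an element of $PGL_2(\cO)$. In both cases we may take $\cU'=\cU=T(U)$.
\end{lemma}
\begin{proof}
By (F2), $\sigma$ is the product of a change of coordinates and an automorphism $\sigma'$ inducing the identity on $X$.

In case (1), $\sigma'$ is a scalar on $\cO$, and this scalar is $-1$ because $R'=R^*$. Its restriction to $X$ is given by a cocycle with values in $\cO$. By Shapiro's lemma $H^1(X,\cO)=H^1(X_0,\CC)$. This space is zero in types $S,H$ and is spanned by $\dv$ in types $W,K$. A class $s\dv$ is removed by passing to the complement $\{\gamma+\frac s2\dv\gamma\}$, and a coboundary gives $\exp\ad f$.

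In case (2), $\sigma'$ acts on the centroid $\cO$ of $\cO\otimes\fsl_2$ by an automorphism commuting with $X$, hence trivially. So it acts on $\cO\otimes\fsl_2$ as an element of $PGL_2(\cO)$. This determines $\sigma'$, as $L$ acts faithfully on $\cO\otimes\fsl_2$.

All the factors other than $\vartheta$ are implemented on $V$, which gives the last claim.
\end{proof}

\subsection{The operators}
\begin{proposition}\label{prop:gop}
Up to scalars, the solutions in case (1) are W4, S5, S6, H2, K3. The only solution in case (2) is W5.
\end{proposition}
\begin{proof}
The Leibniz rule shows that the listed operators satisfy \eqref{eq:an}, and that $\Gamma_W$ satisfies \eqref{eq:an2}. For instance,
\begin{align*}
\Gamma_W(fu,v)&=f\Gamma_W(u,v)-\half df\wedge u\wedge v\;,\\
\Gamma_W(u,fv)&=f\Gamma_W(u,v)+\half df\wedge u\wedge v\;,\\
\Gamma_S(fu,v)&=f\Gamma_S(u,v)+v(f)\dv u+2u(f)\dv v+v(u(f))\;.
\end{align*}
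For H2 one uses $[\cL_{f'},f]=\{f',f\}$.

Conversely, since $B$ is balanced, its operators $A_\mu$ commute with $\cO$. By \S\ref{sec:pure}, $B$ is $\pi$ in type $W$, $d\pi$ in type $S$, and $\la u,v\ra$ in types $H$ and $K$. Write $\int\mu\Gamma(u,v)=\int(A'_\mu u,v)$ for $\mu\in\Omega^n$. By \eqref{eq:an}, the commutator $[A'_\mu,f]$ is an operator of order zero determined by $B$.

\emph{Uniqueness.} The difference of two solutions $\Gamma$ is balanced, so all the derivatives in its family $A'_\mu$ fall on $\mu$. Consider a non-zero homogeneous component, of order $j$. In types $W,K$ the Euler field forces $j>0$. Then $A'_1=0$, which is impossible because $1$ generates $\Omega^n$. In types $S,H$ the affine functions generate $\cO$, so $j\le1$. The centre of $SL_n$ forces $j\equiv2\bmod n$, and that of $Sp_{2m}$ forces $j$ to be even. So $\Gamma$ is unique, except that in type $H$ one may add a multiple of $B_0$. This settles type $H$, and in the other types $\Gamma$ is homogeneous.

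\emph{Type $W$.} We may assume $n\geq3$. The symbol of $A'_1$ is a non-zero multiple of $\xi(\pi(u,v))$, so $q$ is a multiple of $\xi_{m+1}$. Lemma \ref{lem:key} with $I=\emptyset$ gives $r_j=1$ for $j\le m$. Hence $T(U)=\Omega^m(-\half)$.

\emph{Type $S$.} The operator $A_1'$ commutes with $\cO$ and is homogeneous of order two, so it vanishes. Thus $A'_\mu$ depends only on the closed $1$-form $d\mu$. Its symbol at a constant $1$-form $e$ is $\pm Q(e\wedge\xi)$, where $Q$ is the symbol of $B$. Lemma \ref{lem:key}, with $I=\{t\}$ and $I=\{t^*\}$, gives \eqref{eq:two} with $i=t$ and $\varrho=r_t$. Since $n\geq 3$, it follows that $T(U)$ is $W_n$, or $\Omega^{m-1}(-\half)$ with $n=2m$.

\emph{Type $K$.} In the notation of \S\ref{sec:K}, $M=m+1$ and $k=1$. As $[A_1',f]$ has order zero, $b=0$. So $z\ne0$, and $U$ is trivial by Lemma \ref{lem:K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:data}]
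The converse statement, and the equivariance of the maps $B$, follow from \S\S\ref{sec:red}--\ref{sec:gauge}. The modules in the table are faithful. They are irreducible by (F4) and (F6) if $\fg=0$, and because submodules are $\cO$-modules if $\fg\ne0$. The closed span of the values of $B$ is an ideal which maps onto the simple algebra $X$. In each of the algebras $L$, the only such ideal is $L$.
\end{proof}

\section{The involutions}\label{sec:inv}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:datum} and Theorem \ref{thm:data}, it remains to impose \eqref{eq:sym}. This implies $\sigma^2=1$.

By (F2) and Lemma \ref{lem:aut}, $\sigma$ lies in the semidirect product of a pro-unipotent group, which acts on $V$, with $G$, $G\times\{1,\vartheta\}$ or $G\times PGL_2$. An element of finite order is conjugate under the pro-unipotent group to its reductive part. So we may assume that $\sigma$ is an element $g\in G$ with $g^2=1$. It is multiplied by $\vartheta$ if $\fg=\CC$, and by some $g'\in SL_2$ with $g'^2=\pm1$ if $\fg=\fsl_2$. If $L=P_n$, then $\nu=-1$, since $\sigma$ changes the sign of $c$. By Schur's lemma, $\varphi$ is the action of $g$, or of $(g,g')$, up to a scalar.

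Condition \eqref{eq:sym} is linear in $B$ and is unchanged if $\varphi$ is rescaled. We treat $B_0$ and $B_2$ in H1 separately, and postpone the term $aB_0$ in H2. Each $B$ then has a symmetry sign $\eta$, meaning that $B(v,u)=\eta B(u,v)$, or $\vartheta B(v,u)=\eta B(u,v)$ if $\fg=\CC$. Normalize $\varphi$ so that it preserves $B$. Then $\varphi^2=\pm1$, and
$$\sigma B(y,\varphi x)=\eta\,\varphi^2B(x,\varphi y)\;.$$
So \eqref{eq:sym} is equivalent to
\begin{equation}\label{eq:sign}
\eta\,\varphi^2=-1\;.
\end{equation}

\emph{Types $W$ and $S$.} The weights in the table are chosen so that $B$ is invariant under the double cover of $GL_n$. So $\varphi^2=1$ for integral weights, and $\varphi^2=\det g$ for half-integral ones.

To find $\eta$ for $\pi$, use the element of $SL_n$ which rotates each plane $(x_j,x_{j^*})$ by a right angle. It fixes the form $\mu_I$ with $c_I\ne0$ and exchanges the lines of $u_+$ and $u_-$. Its square acts on $u_+$ by $\prod_{j<j^*}(-1)^{r_j}$, and this is $\eta$. We obtain:
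\begin{itemize}
\item[-] $\eta=(-1)^m$ in W1, W3, W4 and S3;
\item[-] $\eta=-1$ in W2, S2, S4, S5, and in S1 with integral weight;
\item[-] $\eta=-(-1)^{n/2}$ in S6, and in S1 with half-integral weight.
\end{itemize}
Now \eqref{eq:sign} gives the conditions in the table. In W5, $\eta=(-1)^{m+1}$ and $\varphi^2=g'^2\det g$. So $g'^2=(-1)^m\det g$, which determines $g'$ up to sign and conjugacy.

\emph{Types $H$ and $K$.} Write $g=zg_1$ with $g_1\in Sp_{2m}$, so that $z^2=g_1^2=\nu$. The normalized map $\varphi$ acts on $U$ by $z^{2w}g_1$. In type $H$ we put here $w=-\half$ for $B_0$ and for H2, and $w=-1$ for $B_2$. Thus $\varphi^2=\nu^{2w+|\lambda|}$. The operators $\cL_f$, $\tau$ and the leading part of $\partial_+\delta$ are skew-adjoint, so $\eta=-(-1)^{2w+|\lambda|}$ in all cases. Therefore \eqref{eq:sign} holds if and only if $\nu=-1$ or $\eta=-1$.

For the additional term of H2 we have $g\cdot B_0(x,y)=\nu B_0(\varphi x,\varphi y)$. Given \eqref{eq:sign}, this yields $\sigma B_0(y,\varphi x)=\nu B_0(x,\varphi y)$ in $\cO\subset L$. So $a\ne0$ is allowed exactly when $\nu=-1$.

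\emph{Isomorphisms.} An isomorphism of systems is an isomorphism of data. It preserves $X$, $\fg$ and the module $V$, which determine the row and its discrete parameters. It also conjugates $\sigma$, and hence its image $g$ in $G$. In H1 and H2 it is induced by a change of coordinates which rescales $\omega$, followed by multiplication by a scalar or, in H2, by $e^f$. Symplectic changes of coordinates and $e^f$ preserve $B$, while a dilation rescales $a$ and $c$ by a common factor relative to $b$. This gives the stated relations. Conversely, conjugation by $G$ and rescaling of the product realize all of them.
\end{proof}

\end{document}
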